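\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title{Stability and Non-uniqueness for a Complex Coefficient from a Single Interior Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a complex coefficient $\gamma$ in $\nabla\cdot(\gamma A\nabla u)+\omega^2\rho u=0$ from one solution $u$ and the boundary values of $\gamma$. Honda, McLaughlin and Nakamura proved H\"older stability for piecewise analytic coefficients, under an admissibility condition which keeps the oscillation $\Theta$ of $\arg(\gamma_2-\gamma_1)$ below $\pi$. We prove their estimate for Lipschitz coefficients and $L^1$ data. In dissipative media we allow every finite $\Theta$ and obtain the exponent $c/(1+\Theta)$, whose order in $\Theta$ is optimal. Some condition on the phase is necessary. Without one, piecewise analytic coefficients are still determined, but in general at best logarithmically, and smooth coefficients are not determined: in every dimension $n\ge2$ we construct two smooth viscoelastic moduli which agree near the boundary and have a common solution without critical points.
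\end{abstract}

\section{Introduction}

We begin with our two standing assumptions and the statement of the problem.

\medskip
\noindent{\it Assumption 1:} $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain, $0<\sigma<1$ and $\omega\ge0$. The Hermitian matrix $A$ and the complex functions $\gamma_1,\gamma_2$ have supremum norms and Lipschitz constants at most $\sigma^{-1}$ on $\overline\Omega$, and $A\ge\sigma I$, $\Re\gamma_k\ge\sigma$. The complex function $\rho$ is measurable, with $|\rho|\le\sigma^{-1}$ and $\Re\rho\ge\sigma$.

\medskip
\noindent{\it Assumption 2:} For $k=1,2$, the function $u_k\in H^1(\Omega)$ is a weak solution of
\begin{equation}\label{eq:fp}
L_ku_k:=\nabla\cdot(\gamma_kA\nabla u_k)+\omega^2\rho u_k=0\quad\text{in }\Omega,
\end{equation}
and $u_1$ is not constant. (A constant solution carries no information on $\gamma_1$.)

\medskip
\noindent{\it The Inverse Problem:} Estimate $\psi:=\gamma_2-\gamma_1$ in terms of the error in the data,
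\[
\mathcal E:=\|\psi\|_{L^\infty(\partial\Omega)}+\|u_2-u_1\|_{L^1(\Omega)}.
\]

For complex $\gamma$, equation \eqref{eq:fp} is the scalar model of magnetic resonance elastography, where $\Re\gamma$ and $\Im\gamma$ describe the stiffness and the viscosity of tissue. For real $\gamma$ and $\omega=0$ it describes groundwater flow.

Most known results concern real coefficients. Richter \cite{Ri} and Bonito, Cohen, DeVore, Petrova and Welper \cite{BC} treated equations with a positive source. For equations without a source, Alessandrini \cite{Al} proved H\"older stability in the plane by estimating $\int|\psi||\nabla u_1|^2$. Alessandrini, Di Cristo, Francini and Vessella \cite[Theorem 3.1]{AD} combined that estimate with quantitative unique continuation, and so covered real Lipschitz coefficients in every dimension when $\omega=0$. See \cite{AWZ,DF} for the systems of elasticity, and Bal and Uhlmann \cite{BU} for complex coefficients and several well chosen solutions.

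The closest work is that of Honda, McLaughlin and Nakamura \cite{HMN}. To our knowledge it has remained the best result for a complex coefficient and one arbitrary solution. They call $(\gamma_1,\gamma_2)$ {\it admissible} if there are finitely many open rays from $0$, cutting $\mathbb C$ into sectors of opening at most $\pi-\sigma$, whose preimages under $\psi$ have $(n-1)$-dimensional Hausdorff measure zero. Write $\Omega_d=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>d\}$. For admissible pairs and piecewise analytic coefficients they prove
\begin{equation}\label{eq:HMN}
\|\psi\|_{L^\infty(\Omega_d)}\le C\big(\|\psi\|_{L^\infty(\partial\Omega)}+\|u_2-u_1\|_{W^{2,1}(\Omega)}\big)^\alpha .
\end{equation}
Here {\it piecewise analytic} means analytic off a closed analytic hypersurface $S$, and locally continuable across $S$ from either side. If $\partial\Omega$, $u_1|_{\partial\Omega}$ and the coefficients of $L_1$ near $\partial\Omega$ are analytic, then $u_1$ continues across $\partial\Omega$, and they obtain \eqref{eq:HMN} on all of $\Omega$.

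We remove the analyticity, and we replace admissibility by a bound of any size on the following quantity.

\begin{definition}{\rm (Phase Oscillation)}
For $\eps\ge0$ let $D_\eps=\{x\in\Omega:|\psi(x)|>\eps\}$. We denote by $\Theta_\eps(\psi)\in[0,\infty]$ the supremum, over all paths in $D_\eps$, of the increment of $\arg\psi$ along the path. It is $0$ if $D_\eps$ is empty.
\end{definition}

\begin{definition}{\rm (Dissipative Operator)}
We call $L_1$ dissipative if there is $\nu\in\mathbb C$ with $|\nu|=1$ such that
\begin{equation}\label{eq:diss}
\Re(\nu\gamma_1)\ge\sigma|\gamma_1|,\qquad \Re(-\nu\omega^2\rho)\ge\sigma\omega^2|\rho|\qquad\text{in }\Omega .
\end{equation}
\end{definition}

\noindent{\it Remark:}
(i) Admissible pairs satisfy $\Theta_\eps(\psi)\le\Theta_0(\psi)\le\pi-\sigma$. Indeed, a relatively closed set of $(n-1)$-dimensional measure zero does not disconnect a domain, so $\psi$ maps each component of $D_0$ into a single closed sector.

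(ii) Finiteness of $\Theta_0$ is much weaker. If $\psi$ omits one open ray from $0$, then $\Theta_0\le2\pi$. If $\psi=ae^{i\phi}$ with $a,\phi$ real and continuous on $\overline\Omega$, then $\Theta_0\le\max\phi-\min\phi$.

(iii) After decreasing $\sigma$, condition \eqref{eq:diss} holds whenever $\omega=0$. It also holds if $\Im\gamma_1>0$ on $\overline\Omega$ and $\Im\rho\le0$, since the arguments of $\gamma_1$ and $-\rho$ then lie in $[\delta,\pi]$ for some $\delta>0$. These are the physical signs, and \cite{HMN} assumes them for every complex coefficient.

\medskip
We say that $(L_1,u_1)$ {\it extends} if $A,\gamma_1,\rho,u_1$ have extensions to a domain $\Omega'\supset\overline\Omega$ which satisfy Assumptions 1 and 2 there, possibly with a smaller $\sigma$.

\begin{theorem}\label{thm:main}{\rm (Main Theorem)}
Let Assumptions 1 and 2 hold and let $d>0$. There are $C,c>0$, depending only on $\Omega,d,\sigma,u_1$ and the coefficients of $L_1$, with the following property. Let $0<\eps<1$, $\mathcal E\le\eps$ and $\Theta=\Theta_\eps(\psi)$. Suppose that either
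\[
\text{\rm(a)}\ \ \Theta\le\pi-\sigma,\qquad\text{or}\qquad\text{\rm(b)}\ \ \Theta<\infty\text{ and $L_1$ is dissipative.}
\]
Then
\begin{equation}\label{eq:main}
\|\gamma_2-\gamma_1\|_{L^\infty(\Omega_d)}\le C(1+\Theta)\,\eps^{c/(1+\Theta)} .
\end{equation}
If $(L_1,u_1)$ extends, the same holds with $\Omega$ in place of $\Omega_d$.
\end{theorem}

By Remark (i), case (a) gives \eqref{eq:HMN} and its global version, without analyticity and with $L^1$ in place of $W^{2,1}$. The next theorem shows that the exponent in case (b) has the right order, and that \eqref{eq:HMN} becomes false if admissibility is simply omitted.

\begin{theorem}\label{thm:sharp}{\rm (Optimality)}
Let $\partial\Omega$ be $C^2$, $0\in\Omega_d$, $A=I$, $\rho=1$, $\omega\ge0$ and $\gamma_1=1+i$. Let $\mathcal C$ be the set of piecewise analytic $\psi\in C^1_c(\Omega)$ with $\|\psi\|_{C^1}\le1/2$. There is an entire solution $u_1$ without critical points for which the following hold, where $\gamma_2=\gamma_1+\psi$ and $u_2=u_1$ on $\partial\Omega$.
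\begin{enumerate}
\item[\rm(i)] Let $\Theta>0$. If $\|\psi\|_{L^\infty(\Omega_d)}\le C\|u_2-u_1\|_{H^2(\Omega)}^\alpha$ for all $\psi\in\mathcal C$ with $\Theta_0(\psi)\le\Theta$, then $\alpha\le\pi/(\pi+\Theta)$.
\item[\rm(ii)] There are $C,c>0$ and $\psi_\delta\in\mathcal C$, $0<\delta<1$, with $|\psi_\delta(0)|\ge c\delta$ and $\|u_2-u_1\|_{H^2(\Omega)}\le Ce^{-c/\delta}$.
\end{enumerate}
\end{theorem}

With no condition on the phase, one can thus hope for logarithmic stability at most. Whether there is any stability depends on analyticity.

\begin{theorem}\label{thm:an}{\rm (Piecewise Analytic Case)}
Suppose that $L_1$ is dissipative and that $(L_1,u_1)$ extends, with $A,\gamma_1,\rho,u_1$ piecewise analytic in $\Omega'$ with respect to the same $S$. Then there is a function $\mathfrak m$, with $\mathfrak m(0)=\mathfrak m(0+)=0$, such that $\|\gamma_2-\gamma_1\|_{L^\infty(\Omega)}\le\mathfrak m(\mathcal E)$ for all $\gamma_2,u_2$ satisfying Assumptions 1 and 2.
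\end{theorem}

\begin{theorem}\label{thm:non}{\rm (Non-uniqueness)}
Let $n\ge2$ and $\omega>0$, and let $\Omega$ contain a ball of radius $5/\omega$. There are $u,\gamma_1,\gamma_2\in C^\infty(\mathbb R^n)$ such that $\Re\gamma_k>0$, $\Im\gamma_k>0$ and $\nabla u\ne0$ everywhere, $0\not\equiv\gamma_2-\gamma_1\in C_c^\infty(\Omega)$, and
\[
\nabla\cdot(\gamma_1\nabla u)+\omega^2u=\nabla\cdot(\gamma_2\nabla u)+\omega^2u=0 .
\]
\end{theorem}

We do not determine the best constant $c$ in \eqref{eq:main}. The modulus $\mathfrak m$ is obtained by compactness and is not explicit.

The paper is arranged as follows. Section 2 proves a weighted estimate. The new point there is to test the equation with holomorphic functions of $\log(\psi/\gamma_1)$, which avoids the level set estimates for which \cite{HMN} uses analyticity. Section 3 bounds the order of vanishing of $\nabla u_1$. Section 4 completes the proof of the Main Theorem, and adds a logarithmic estimate which allows $\psi$ to wind around its zeros. Sections 5, 6 and 7 prove the other three theorems. A correction lemma used in Section 7 is proved in the Appendix.

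\section{The key identity and a weighted estimate}

The product $\xi\cdot\eta=\sum\xi_j\eta_j$ is bilinear. In Sections 2--4 constants depend only on the quantities listed in the Main Theorem. In particular, they do not depend on $\Theta$. Put
\[
u=u_1,\quad q=\omega^2\rho,\quad Y=\gamma_1A\nabla u,\quad |\nabla u|_A^2=A\nabla u\cdot\nabla\bar u,\quad f=\nabla\cdot(\psi A\nabla u).
\]
Since $\nabla\cdot Y=-qu$, we have
\begin{equation}\label{eq:f}
f=Y\cdot\nabla(\psi/\gamma_1)-qu\,\psi/\gamma_1,\qquad \|f\|_{L^2(\Omega)}\le C,\qquad L_2(u_2-u_1)=-f .
\end{equation}
For the same reason, every Lipschitz $\Phi$ with compact support in $\Omega$ satisfies
\begin{equation}\label{eq:energy}
\int\Phi\,\big(\gamma_1|\nabla u|_A^2-q|u|^2\big)=-\int\bar u\,Y\cdot\nabla\Phi .
\end{equation}

Suppose that $\Theta=\Theta_\eps(\psi)<\infty$. The increment of $\arg\psi$ along a closed path in $D_\eps$ is then zero, because the path can be repeated. Hence there is a continuous function $\theta$ on $D_\eps$, with $|\theta|\le\Theta/2$, which on each component differs from an argument of $\psi$ by a constant. Using the principal logarithm of $\gamma_1$, define on $D_\eps$
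\[
\ell=\log|\psi|+i\theta-\log\gamma_1,\qquad w=e^\ell .
\]
Then $\gamma_1w=|\psi|e^{i\theta}$, $|\Im\ell|\le(\Theta+\pi)/2$ and $|\nabla\ell|\le C/|\psi|$.

\begin{lemma}{\rm (Key Identity)}
If $G$ is entire and $\eta$ is Lipschitz with compact support in $D_\eps$, then
\begin{multline}\label{eq:key}
\int\eta\,\Big\{G(\ell)\gamma_1|\nabla u|_A^2-\big(G(\ell)-G'(\ell)\big)q|u|^2\Big\}\\
=-\int G(\ell)\,\bar u\,Y\cdot\nabla\eta-\int f\bar u\,\frac{\eta\,G'(\ell)\gamma_1}{\psi}.
\end{multline}
\end{lemma}

\begin{proof}
By \eqref{eq:f}, $Y\cdot\nabla\ell=qu+\gamma_1f/\psi$ in $D_\eps$. Take $\Phi=\eta G(\ell)$ in \eqref{eq:energy}.
\end{proof}

The last integral in \eqref{eq:key} is controlled by the data.

\begin{lemma}\label{lem:data}
Let $\mathcal E\le\eps$, $0<\eps<1$ and $r=\eps^{1/(n+2)}$. Then $|\int f\zeta|\le Cr\|\zeta\|_{H^1}$ for every $\zeta\in H^1$ with compact support in $\Omega_{2r}$.
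\end{lemma}

\begin{proof}
Let $v=u_2-u_1$. Choose a Lipschitz function $0\le\phi\le1$ with compact support in $\Omega$, with $\phi=1$ on $\Omega_{2r}$ and $|\nabla\phi|\le1/r$. Testing $L_2v=-f$ with $\phi^{2n+2}\bar v$ gives
\[
Z:=\|\phi^{n+1}v\|_{H^1}\le C\big(r^{-1}\|\phi^nv\|_{L^2}+r\|f\|_{L^2}\big).
\]
The H\"older and Sobolev inequalities give
\[
\|\phi^nv\|_{L^2}\le\|\phi^{n+1}v\|_{L^{2n/(n-1)}}^{n/(n+1)}\|v\|_{L^1}^{1/(n+1)}\le CZ^{n/(n+1)}\eps^{1/(n+1)} .
\]
By Young's inequality, $Z\le C(r^{-n-1}\eps+r)\le Cr$. The lemma follows, since $\int f\zeta=\int(\gamma_2A\nabla v\cdot\nabla\zeta-qv\zeta)$.
\end{proof}

Set $t=\eps^{1/(5n+10)}$, so that $r=t^5$. We have $|\psi|\le\eps+Cr$ outside $\Omega_{2r}$. Therefore, for small $\eps$, the set $\{|\psi|\ge t^2\}$ is a compact subset of $D_\eps\cap\Omega_{2r}$, and
\begin{equation}\label{eq:data}
\Big|\int f\bar u\,\Phi\Big|\le Ct^5\|\Phi\|_{W^{1,\infty}}\qquad\text{if }\supp\Phi\subset\{|\psi|\ge t^2\}.
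\end{equation}

\begin{proposition}\label{prop:w}
Under the hypotheses of the Main Theorem,
\[
\int_\Omega|\psi||\nabla u|^2\le C(1+\Theta)^2\eps^{c/(1+\Theta)} .
\]
\end{proposition}

\begin{proof}
Put $\kappa=\sigma/8$, $\beta=2\kappa/(\Theta+\pi)\le\kappa$ and $y=t^{-\beta}$. It suffices to bound the integral by $C\beta^{-2}t^\beta$. As the integral is at most $C$, we may assume that $\eps$ is small and that
\begin{equation}\label{eq:y}
y\ge\big(12/(\sigma\beta)\big)^2 .
\end{equation}
Let $\mu=1$ in case (a) and $\mu=\beta$ in case (b). We apply \eqref{eq:key} with
\[
\eta=\min\{1,(t^{-2}|\psi|-1)^+\},\qquad G(z)=\exp\big(\mu z-t^\beta e^{-\beta z}\big).
\]
Below, $G$ and its derivatives are evaluated at $\ell$. The function $T=t^\beta e^{-\beta\ell}$ satisfies $|T|=(t/|w|)^\beta$ and $|\arg T|\le\kappa$. Consequently
\[
|G|\le|w|^\mu e^{-|T|/2},\qquad G'=(\mu+\beta T)G,\qquad G''=\big((\mu+\beta T)^2-\beta^2T\big)G,
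\]
and $|G|+|G'|+|G''|\le C$.

\medskip
\noindent{\it The right hand side of \eqref{eq:key}.} The function $\eta G'\gamma_1/\psi$ has $W^{1,\infty}$ norm at most $Ct^{-4}$. By \eqref{eq:data}, the second integral has modulus at most $Ct$. On the support of $\nabla\eta$ we have $|w|\le2t^2/\sigma$, and so $|T|\ge\sigma y/2$. By \eqref{eq:y}, $(1+2/\beta)\log y\le(3/\beta)\sqrt y\le\sigma y/4$. Hence
\[
|G\nabla\eta|\le Cy^{2/\beta}e^{-\sigma y/4}\le C/y .
\]
Thus both sides of \eqref{eq:key} have modulus at most $Ct^\beta$.

\medskip
\noindent{\it The left hand side in case (a).} Here $G=we^{-T}$ with $\Re T\ge0$, so
\[
|G-w|+|G-G'|\le2|w||T|\le Ct^\beta .
\]
Moreover $\Re(\gamma_1w)=|\psi|\cos\theta\ge|\psi|\sin(\sigma/2)$. Taking real parts in \eqref{eq:key} gives $\int\eta|\psi||\nabla u|^2\le Ct^\beta$. This suffices, since $(1-\eta)|\psi|\le2t^2$.

\medskip
\noindent{\it The left hand side in case (b).} Where $|w|\le t$ we have $|G|+|G'|\le Ct^\beta$. Where $|w|>t$ we have $\eta=1$ and $|T|\le1$, and therefore
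\[
|\arg G|\le2\kappa,\qquad|G'|\le2\kappa|G|,\qquad|G|\ge e^{-1}|w|^\beta\ge c|\psi| .
\]
On the latter set, both $G$ and $G-G'$ differ from $|G|$ by at most $4\kappa|G|=\sigma|G|/2$. Hence \eqref{eq:diss} yields there
\[
\Re\Big(\nu\big\{G\gamma_1|\nabla u|_A^2-(G-G')q|u|^2\big\}\Big)\ge\frac\sigma2|G|\big(|\gamma_1||\nabla u|_A^2+|q||u|^2\big)\ge c|\psi||\nabla u|^2 .
\]
It follows that $\int_{\{|w|>t\}}|\psi||\nabla u|^2\le Ct^\beta$. On the rest of $\Omega$ we have $|\psi|\le t/\sigma$.
\end{proof}

\section{The order of vanishing of $\nabla u_1$}

For real $\gamma_1$, $A=I$ and $\omega=0$, the next lemma is in \cite{AD}. It extends to our setting because the principal part of $\gamma_1^{-1}L_1$ is real.

\begin{lemma}\label{lem:van}{\rm (Finite Order of Vanishing)}
There are $c,r_0>0$ and $N\ge1$ such that
\begin{equation}\label{eq:van}
\int_{B_r(x)}|\nabla u|^2\ge cr^N\qquad(x\in\overline{\Omega_d},\ 0<r\le r_0).
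\end{equation}
\end{lemma}

\begin{proof}
We have $u\in H^2_{\rm loc}$, and $\Im A$ is antisymmetric. So $\gamma_1^{-1}L_1$ equals $\nabla\cdot((\Re A)\nabla)$ plus lower order terms with bounded complex coefficients. Such operators have the unique continuation property. They also satisfy the following Carleman estimate \cite[Theorem 2.1]{NRT}, which refines one of Escauriaza and Vessella. On each ball $B_R(x)\subset\Omega$ there is a weight $W$, with $\Lambda^{-1}|y-x|\le W(y)\le\Lambda|y-x|$, such that
\[
\int W^{-1-2\tau}|v|^2\le C\int W^{2-2\tau}|L_1v|^2
\]
for all $\tau\ge\tau_0$ and all $v\in H^2$ with compact support in $B_R(x)\setminus\{x\}$. The constants $\Lambda,C,\tau_0\ge1$ depend only on $n$, $R$ and the bounds for the coefficients.

Take $R=d/2$, $r_0=R/(4\Lambda^2)$ and $\Sigma_x=B_{r_0}(x)\setminus B_{r_0/2}(x)$. Let $L_1U=0$ and $r\le r_0$. We apply the estimate to $\chi U$, where the cutoff $\chi$ equals $1$ for $r/2\le|y-x|\le R/2$ and is supported in $r/4\le|y-x|\le3R/4$. Since $W\le R/(4\Lambda)$ on $\Sigma_x$ and $W\ge R/(2\Lambda)$ for $|y-x|\ge R/2$, we get
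\[
\|U\|_{L^2(\Sigma_x)}^2\le C4^{-\tau}\|U\|_{H^1(\Omega)}^2+C_\tau r^{-2\tau-2}\|U\|_{H^1(B_r(x))}^2 .
\]
Let $U$ range over the span of $u$ if $\omega>0$, and over the span of $u$ and $1$ if $\omega=0$. Unique continuation and compactness give $\|U\|_{L^2(\Sigma_x)}\ge c\|U\|_{H^1(\Omega)}$, uniformly in $U$ and $x\in\overline{\Omega_d}$. Fixing a large $\tau$, we find
\begin{equation}\label{eq:U}
\|U\|_{H^1(B_r(x))}\ge cr^{\tau+1}\|U\|_{H^1(\Omega)} .
\end{equation}

Let $a$ be the mean of $u$ on $B_r(x)$. If $\omega=0$, take $U=u-a$ and use Poincar\'e's inequality. If $\omega>0$, let $0\le\phi\le1$ be supported in $B_r(x)$, with $\phi=1$ on $B_{r/2}(x)$ and $|\nabla\phi|\le C/r$. Then
\[
a\int q\phi=\int Y\cdot\nabla\phi-\int q(u-a)\phi .
\]
As $\Re q\ge\sigma\omega^2$, this and Poincar\'e's inequality give $\|u\|_{H^1(B_r(x))}\le Cr^{-1}\|\nabla u\|_{L^2(B_r(x))}$. Now take $U=u$ in \eqref{eq:U}.
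\end{proof}

\noindent{\it Remark:} The bound $\Re\rho\ge\sigma$ is not imposed in \cite{HMN} when $\gamma$ is complex. The proof of the Main Theorem uses it only to obtain \eqref{eq:van}. In their setting, \eqref{eq:van} follows instead from their lemma on the critical set.

\section{Completion of the proof of the Main Theorem}

We remove the weight by a standard argument, as in \cite{AD}. Let $x\in\Omega_d$ and $m=|\psi(x)|\le2/\sigma$. We may assume that $m>2\eps$. Put $r=c_1m$, with $c_1$ so small that $r\le r_0$ and $|\psi|\ge m/2$ on $B_r(x)\cap\overline\Omega$. Since $|\psi|\le\eps$ on $\partial\Omega$, the ball $B_r(x)$ lies in $\Omega$. By Lemma \ref{lem:van},
\begin{equation}\label{eq:interp}
m^{N+1}\le C\int_\Omega|\psi||\nabla u|^2 .
\end{equation}
As $N+1\ge2$, Proposition \ref{prop:w} gives \eqref{eq:main}. If $(L_1,u_1)$ extends, Lemma \ref{lem:van} applied in $\Omega'$ gives \eqref{eq:van} for all $x\in\overline\Omega$. The same argument then works at every point of $\Omega$. \qed

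\medskip
If $\psi$ winds around a zero, then $\Theta_0(\psi)=\infty$. The following variant still applies, because $\nabla\arg\psi=\Im(\nabla\psi/\psi)$ is integrable near a nondegenerate zero.

\begin{proposition}
Let Assumptions 1 and 2 hold, let $L_1$ be dissipative, and let $\mathcal E\le\eps$, $0<\eps<1$. Then
\[
\|\psi\|_{L^\infty(\Omega_d)}\le C\Big(\frac{1+V_\eps}{|\log\eps|}\Big)^c,\qquad\text{where}\quad V_\eps=\int_{D_\eps}|u||\nabla u||\nabla\arg\psi| .
\]
\end{proposition}

\begin{proof}
We may assume that $\eps$ is small. Let $\lambda=\log(|\psi|/t^2)$ and $g(\lambda)=\int_0^\lambda\min\{1,s^+\}\,ds$. By \eqref{eq:f},
\[
Y\cdot\nabla\lambda=\gamma_1f/\psi+qu+Y\cdot\nabla\gamma_1/\gamma_1-iY\cdot\nabla\arg\psi .
\]
Take $\Phi=g(\lambda)$ in \eqref{eq:energy}. We use \eqref{eq:diss} on the left, and \eqref{eq:data} for the term containing $f$. This gives $\int g(\lambda)|\nabla u|^2\le C(1+V_\eps)$. Since $g(\lambda)\ge|\log t|/2$ where $|\psi|\ge t$, we obtain $\int|\psi||\nabla u|^2\le Ct+C(1+V_\eps)/|\log\eps|$. Now apply \eqref{eq:interp}.
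\end{proof}

\section{Optimality of the exponent}

We prove Theorem \ref{thm:sharp}. We choose $u_1$ so that $\nabla u_1\cdot\nabla$ resembles the Mizohata operator $\partial_1+ix_1\partial_2$. We then use a first integral whose real part has a strict minimum, as in H\"ormander's proof of non-solvability \cite{Ho60}.

Let $a^2=\omega^2/\gamma_1-1$, so that $a\ne0$. The function $u_1=a^{-1}\sin(ax_1)e^{ix_2}$ solves $L_1u_1=0$ and has no critical points. Near $0$ put
\[
\psi_0=\frac{e^{-ix_2}}{\cos(ax_1)},\qquad H=x_2-\frac ia\int_0^{x_1}\tan(as)\,ds,\qquad P=iH+\frac12H^2+\frac12\sum_{j\ge3}x_j^2 .
\]
The field $\psi_0\nabla u_1=(1,ia^{-1}\tan(ax_1),0,\dots,0)$ is divergence free and annihilates $P$. Also $P=ix_2+|x|^2/2+O(|x|^3)$. Hence $\Re P\ge|x|^2/4$ on a small closed ball $\overline{B_R}\subset\Omega$.

Let $0\le\chi\le1$ be the $C^1$ function which equals $1$ on $B_{R/2}$, vanishes outside $B_R$, and is a cubic polynomial in $|x|$ in between. For fixed $N>0$ and $0<\delta<1$, set
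\[
\psi=\kappa\chi\psi_0F(P),\qquad\text{where}\quad F(z)=\delta(1+z/\delta)^{-N}\quad\text{or}\quad F(z)=\delta e^{-z/\delta}.
\]
In both cases $F$ and $F'$ are bounded on $\Re z\ge0$, uniformly in $\delta$. So $\psi\in\mathcal C$ for a small $\kappa>0$ independent of $\delta$, and $\psi(0)=\kappa\delta$.

The function $f=\nabla\cdot(\psi\nabla u_1)=\kappa\psi_0F(P)\nabla\chi\cdot\nabla u_1$ is supported where $\Re P\ge R^2/16$. Since $\Im\gamma_2\ge1/2$, the imaginary part of the sesquilinear form of $-L_2$ is coercive on $H_0^1(\Omega)$. Thus $u_2$ exists and is unique, and elliptic regularity gives
\[
\|u_2-u_1\|_{H^2(\Omega)}\le C\|f\|_{L^2}\le C\sup\{|F(z)|:\Re z\ge R^2/16\}.
\]
The second choice of $F$ proves (ii).

For (i), take the first choice with $N<\Theta/\pi$. Choose $R$ so small that $\arg\psi_0$ oscillates by at most $\Theta-N\pi$ on $B_R$. Then $\Theta_0(\psi)\le\Theta$, and the assumed estimate gives $\delta\le C\delta^{\alpha(N+1)}$. Letting $\delta\to0$, we find $\alpha\le1/(N+1)$. Finally let $N\to\Theta/\pi$. \qed

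\section{Piecewise analytic coefficients without admissibility}

We prove Theorem \ref{thm:an}, using two classical results. By Holmgren's theorem \cite[Theorem 8.6.5]{Ho}, a solution of a linear equation with analytic coefficients which vanishes on one side of a non-characteristic $C^1$ hypersurface vanishes near it. Bony's theorem \cite[Th\'eor\`eme 2.1]{Bo} concerns a relatively closed subset $K$ of an open set and a real Lipschitz field $V$. Suppose that, whenever an open ball disjoint from $K$ touches $K$, the field $V$ is tangent to its boundary at the points of contact. Then every integral curve of $V$ which meets $K$ lies in $K$.

If the theorem fails, there are differences $\psi_j$ with $\mathcal E_j\to0$ and $\inf_j\|\psi_j\|_{L^\infty}>0$. A subsequence converges uniformly to a Lipschitz function $\psi\not\equiv0$ which vanishes on $\partial\Omega$. By Lemma \ref{lem:data}, $\nabla\cdot(\psi A\nabla u)=0$. Extend $w=\psi/\gamma_1$ by zero. It is Lipschitz and satisfies
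\begin{equation}\label{eq:tr}
Y\cdot\nabla w=quw\quad\text{in }\Omega'.
\end{equation}
Let $K=\supp w\subset\overline\Omega$ and $V=\Re(\nu\bar uY)$. By elliptic regularity $u\in C^1(\Omega')$. So $V$ is continuous and piecewise analytic, hence locally Lipschitz. Let $\phi_s$ be its flow. By \eqref{eq:diss} and continuity,
\begin{equation}\label{eq:div}
\nabla\cdot V=\Re\big(\nu\gamma_1|\nabla u|_A^2-\nu q|u|^2\big)\ge c|\nabla u|^2\quad\text{on }K\setminus S .
\end{equation}

A hypersurface transversal to $V$ is non-characteristic for \eqref{eq:tr}. By the two theorems above, an integral curve of $V$ in $\Omega'\setminus S$ therefore lies in $K$ or avoids $K$.

This alternative persists when the curve crosses $S$ transversally, say at $x_0$. Indeed, suppose that the curve avoids $K$ on one side. Then so do the neighboring curves, and $w=0$ on that side of $S$ near $x_0$. Hence, near $x_0$, $w$ solves \eqref{eq:tr} with the coefficients continued analytically from the other side. Holmgren's theorem gives $x_0\notin K$.

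The curves which are somewhere tangent to $S$ fill a null set. This follows from the area formula for the Lipschitz map $(s,y)\mapsto\phi_s(y)$, $y\in S$. Its differential, where it exists, annihilates $(1,-V(y))$ if $V(y)$ is tangent to $S$.

Thus, for a small $s_0>0$ and almost every $x\in K$, we have $\phi_s(x)\in K$ for $0\le s\le s_0$. Liouville's formula gives
\[
|K|\ge|\phi_{s_0}(K)|=\int_K\exp\Big(\int_0^{s_0}(\nabla\cdot V)(\phi_s(x))\,ds\Big)dx .
\]
By \eqref{eq:div}, this forces $\nabla u=0$ on the nonempty open set $\{w\ne0\}$, contrary to Lemma \ref{lem:van}. \qed

\section{Non-uniqueness for smooth coefficients}

We prove Theorem \ref{thm:non}. By translation and scaling we may take $\omega=1$ and $B_5\subset\Omega$. Let $\Gamma=\{\Re z>0,\ \Im z>0\}$. It suffices to find smooth functions $u,\gamma,\psi$ on $\mathbb R^2$ such that $\gamma$ takes values in $\Gamma$, $\nabla u\ne0$, $0\not\equiv\psi\in C_c^\infty(B_4)$, and
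\begin{equation}\label{eq:goal}
\nabla\cdot(\gamma\nabla u)+u=0,\qquad\nabla\cdot(\psi\nabla u)=0 .
\end{equation}
We then take $\gamma_1=\gamma$ and $\gamma_2=\gamma+\kappa\psi$ with $\kappa>0$ small. For $n\ge3$ we let $u$ and $\gamma$ be independent of $x''=(x_3,\dots,x_n)$, and we multiply $\psi$ by a bump function of $x''$ supported in $|x''|<1$.

We build $\psi$ from modes of increasing frequency, as in Cohen's example of non-uniqueness in the Cauchy problem for a complex vector field \cite{Co}. There the field may be adjusted freely. Here it must be the gradient of a solution of the first equation in \eqref{eq:goal}, and this requires a nonlinear correction.

From now on $(r,\theta)$ are polar coordinates, and an interval of radii also denotes the corresponding annulus. We consider triples $z=(u,\gamma,H)$ of complex functions, with $u$, $\gamma$ and $H-\theta$ single valued. Put
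\[
\cP(z)=\big(\nabla u\cdot\nabla H,\ \nabla\cdot(\gamma\nabla u)+u\big).
\]

\medskip
\noindent{\it Step 1: A spiral wave.} Let $u=U(r)e^{i\theta}$ and $\gamma=\gamma(r)$, and write $U'=ipU$, $Q=r\gamma p$. The first equation in \eqref{eq:goal} becomes
\begin{equation}\label{eq:ric}
iQ'=\Big(p+\frac1{r^2p}\Big)Q-r=\frac{Q^2}{r\gamma}+\frac\gamma r-r .
\end{equation}
If $u\not\equiv0$ is a solution of this form which is smooth at $0$, then
\begin{equation}\label{eq:green}
r\gamma U'\overline U=\int_0^r\big\{\gamma(|U'|^2+s^{-2}|U|^2)-|U|^2\big\}s\,ds .
\end{equation}
When $\gamma$ takes values in $\Gamma$, the right side has positive imaginary part. Hence $U\ne0$, $U'\ne0$ and $\Re Q>0$ for $r>0$.

For $r\le3$ take $\gamma=\gamma_*=1+i\delta$ and $U=J_1(r/\sqrt{\gamma_*})$, where $J_1$ is the Bessel function. As $\delta\to0+$, $\Im Q(3)$ tends to $-3J_1'(3)/J_1(3)>0$. Fix $\delta>0$ with $Q(3)\in\Gamma$. On $[3,3+2s_1]$ solve \eqref{eq:ric} with
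\[
\gamma=(1-\chi)\gamma_*+\chi\,Q/r,
\]
where $0\le\chi\le1$ is smooth, $\chi=0$ near $3$, and $\chi=1$ for $r\ge3+s_1$. While $Q$ is near $Q(3)$, the right side of \eqref{eq:ric} is bounded independently of $\chi$. So, for small $s_1<1/2$, the solution exists and $Q,\gamma$ stay in $\Gamma$.

On $[3+s_1,3+2s_1]$ we have $p=1$. After multiplying $U$ by a constant, we obtain there a solution of $\cP(z_0)=0$, namely
\begin{equation}\label{eq:z0}
z_0=(u_0,\gamma_0,H_0)=\big(e^{i(r+\theta)},\ Q_0/r,\ \theta+1/r\big),\qquad iQ_0'=(1+r^{-2})Q_0-r .
\end{equation}

Approximate solutions near $z_0$ can be corrected within the support of the error. To state this, we use on a closed annulus the Gevrey norms
\[
\|g\|_R=\sum_{\alpha\in\mathbb N_0^2}\frac{R^{|\alpha|}}{(\alpha!)^2}\sup|\partial_r^{\alpha_1}\partial_\theta^{\alpha_2}g| .
\]
By the Leibniz rule they are Banach algebra norms.

\begin{lemma}\label{lem:corr}{\rm (Correction Lemma)}
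There are a compact interval $I\subset(3+s_1,3+2s_1)$ of positive length and constants $\delta_0,C>0$ with the following property. If $I'\subset I$ is a compact interval of positive length and $\|z-z_0\|_3\le\delta_0$ on $I'$, then there is a triple $\tilde z$ on $I'$ with
\[
\cP(\tilde z)=0,\qquad\|\tilde z-z\|_1\le C\|\cP(z)\|_2,\qquad\supp(\tilde z-z)\subset\supp\cP(z).
\]
\end{lemma}

The proof is in the Appendix.

\medskip
\noindent{\it Step 2: Growing and decaying modes.} Let $K$ be a large integer. For $k\in\mathbb Z$ put
\[
n_k=K+|k|,\qquad\lambda_k=2^{n_k},\qquad\xi_k=(-1)^k\lambda_k .
\]
Choose adjacent closed intervals $I_k$ of length $n_k^{-2}$, in increasing order, whose union has its closure in the interior of $I$. Let $I_k'$ be the middle third of $I_k$. Let $0\le\phi_k\le1$ be rescaled copies of one bump function, supported in the interior of $I_k$ and equal to $1$ on $I_k'$. The function
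\[
b(r)=\sum_k(-1)^k\lambda_k^{-1/4}\phi_k(r)
\]
is smooth, and it tends to $0$ in $C^\infty$ as $K\to\infty$.

Keep the solution of Step 1 up to the inner end of $I$. Continue it over $I$ by taking $p=(1+ir^2b')^{-1}$, solving the resulting linear equations for $U$ and $Q$, and setting $\gamma=Q/(rp)$. For large $K$, $\gamma$ stays in $\Gamma$. Beyond $I$, extend $\gamma(r)$ smoothly with values in $\Gamma$, and extend $U$ by its linear second order equation. Call the result $(u_b,\gamma_b)$. By \eqref{eq:green} and $J_1'(0)\ne0$, $u_b$ has no critical points.

Let $H_b=H_0-ib$ and $z_b=(u_b,\gamma_b,H_b)$. Then $\cP(z_b)=0$ on $I$, because
\[
\nabla u_b\cdot\nabla H_b=iu_br^{-2}\big(1-p(1+ir^2b')\big)=0 .
\]
On $I_k'$ the function $b$ is constant. So the components of $z_b-z_0$ there are constant multiples of $u_0$, of $r^{-1}e^{-i(r-1/r)}$ and of $1$. The constants tend to $0$ as $K\to\infty$, uniformly in $k$. Hence $\|z_b-z_0\|_3\le\delta_0/2$ on every $I_k'$ if $K$ is large.

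Define the single valued functions
\[
h_k=\exp\big(i\xi_kH_b-\lambda_k^{3/4}-\lambda_k^{1/2}\big).
\]
They satisfy $\nabla u_b\cdot\nabla h_k=0$. Since $|e^{i\xi_kH_b}|=e^{\xi_kb}$, we have
\begin{equation}\label{eq:modes}
|h_k|\le e^{-\lambda_k^{1/2}}\ \text{on }I_k,\qquad|h_k|=e^{-\lambda_k^{1/2}}\ \text{on }I_k',\qquad|h_k|\le e^{-\lambda_k^{3/4}}\ \text{on }I_{k\pm1}.
\end{equation}

\medskip
\noindent{\it Step 3: Exchanging the modes.} On $I_k'$, where $h_k$ dominates, we switch off $h_{k-1}$ and switch on $h_{k+1}$. Let $\chi_k(r)$ be rescaled copies of one function of Gevrey class $3/2$, equal to $0$ near the inner end of $I_k'$ and to $1$ near the outer end. Then
\[
\|\chi_k\|_3\le C\sum_j(Cn_k^2)^j(j!)^{-1/2}\le Ce^{Cn_k^4}.
\]
For real $|\xi|\ge1$, Cauchy's inequalities on polydiscs of radius $\varrho=|\xi|^{-1/2}$ give
\[
\|e^{i\xi H_0}\|_3\le e^{C|\xi|\varrho+6/\varrho}\le e^{C|\xi|^{1/2}} .
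\]
On $I_k'$, the quotient $h_{k\pm1}/h_k$ is a constant multiple of $e^{i(\xi_{k\pm1}-\xi_k)H_0}$. By \eqref{eq:modes}, the constant has modulus at most $\exp(\lambda_k^{1/2}-(\lambda_k/2)^{3/4})$. For large $K$ it follows that
\[
\tau_k:=\frac{(1-\chi_k)h_{k-1}+\chi_kh_{k+1}}{h_k}\qquad\text{satisfies}\qquad\|\tau_k\|_3\le e^{-\lambda_k^{1/2}}\ \text{on }I_k' .
\]
Consider on $I_k'$ the triple
\[
z_k^*=\big(u_b,\ \gamma_b,\ H_b+(i\xi_k)^{-1}\log(1+\tau_k)\big).
\]
We have $\|z_k^*-z_0\|_3\le\delta_0$ and $\|\cP(z_k^*)\|_2\le Ce^{-\lambda_k^{1/2}}$. Near both ends of $I_k'$, $\tau_k$ is a holomorphic function of $H_b$, and so $\cP(z_k^*)=0$ there. Lemma \ref{lem:corr} gives an exact solution $\tilde z_k=(\tilde u_k,\tilde\gamma_k,\tilde H_k)$ which equals $z_k^*$ near both ends and satisfies
\begin{equation}\label{eq:small}
\|\tilde z_k-z_b\|_1\le Ce^{-\lambda_k^{1/2}} .
\end{equation}

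\medskip
\noindent{\it The last step: Assembling the pieces.} Let $(u,\gamma)=(\tilde u_k,\tilde\gamma_k)$ on $I_k'$, and $(u,\gamma)=(u_b,\gamma_b)$ elsewhere. Put
\[
h=\begin{cases}
\exp\big(i\xi_k\tilde H_k-\lambda_k^{3/4}-\lambda_k^{1/2}\big)&\text{on }I_k',\\
h_k+h_{k+1}&\text{between }I_k'\text{ and }I_{k+1}',\\
0&\text{outside }\bigcup_kI_k .
\end{cases}
\]
The first expression equals $h_{k-1}+h_k$ near the inner end of $I_k'$, and $h_k+h_{k+1}$ near the outer end. So the pieces match. By \eqref{eq:modes} and \eqref{eq:small}, the derivatives of order $j$ of $u-u_b$, $\gamma-\gamma_b$ and $h$ are at most $C_j\lambda_k^j\exp(-\lambda_k^{1/2}/2)$ on $I_k$. Hence $u,\gamma,h$ are also smooth across the two circles where the $I_k$ accumulate.

By construction, $\nabla\cdot(\gamma\nabla u)+u=0$ and $\nabla u\cdot\nabla h=0$ on $\mathbb R^2$. For large $K$, $\gamma$ takes values in $\Gamma$, and $u_r\ne0$ for $r>0$. Finally set
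\[
\psi=\frac{h_\theta}{r\,u_r}\in C_c^\infty(B_4).
\]
It is not identically zero, since $h_k+h_{k+1}$ depends on $\theta$. We have $r\psi u_r=h_\theta$, and $\nabla u\cdot\nabla h=0$ gives $\psi u_\theta=-rh_r$. Therefore
\[
\nabla\cdot(\psi\nabla u)=r^{-1}(r\psi u_r)_r+r^{-2}(\psi u_\theta)_\theta=r^{-1}(h_{\theta r}-h_{r\theta})=0 .
\]
This proves \eqref{eq:goal} and Theorem \ref{thm:non}. \qed

\section{Appendix}

We prove Lemma \ref{lem:corr}. The method is that of Nash and Gromov \cite[\S2.3]{Gr}: we invert the linearization by a differential operator, and then iterate. The derivative of $\cP$ is
\[
\cP'(z)(\dot u,\dot\gamma,\dot H)=\big(\nabla H\cdot\nabla\dot u+\nabla u\cdot\nabla\dot H,\ \nabla\cdot(\gamma\nabla\dot u)+\dot u+\nabla\cdot(\dot\gamma\nabla u)\big).
\]
Call an expression {\it regular} if it is a polynomial in $r^{\pm1}$, $1/u_r$ and finitely many derivatives, of order zero or more, of $u$, $\gamma$, $H_r$ and $H_\theta$.

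\begin{lemma}\label{lem:inv}{\rm (Differential Right Inverse)}
There are a regular expression $\mathcal D(z)$ and a linear differential operator $\cR(z)$, whose coefficients are polynomials in $1/\mathcal D(z)$ and regular expressions, such that $\cP'(z)\cR(z)$ is the identity wherever $u_r\ne0$ and $\mathcal D(z)\ne0$. Moreover, $\mathcal D(z_0)$ has no zero on some closed annulus $I\subset(3+s_1,3+2s_1)$ of positive width.
\end{lemma}

\begin{proof}
The formal transpose of $\cP'(z)$ sends $(m_1,m_2)$ to
\[
y_0=\nabla\cdot(\gamma\nabla m_2)+m_2-\nabla\cdot(m_1\nabla H),\qquad y_1=-\nabla u\cdot\nabla m_2,\qquad y_2=-\nabla\cdot(m_1\nabla u).
\]
Let
\[
X=u_r^{-1}\nabla u\cdot\nabla=\partial_r+\frac{u_\theta}{r^2u_r}\partial_\theta,\qquad\mathbf m=(m_1,\partial_\theta m_1,m_2,\partial_\theta m_2,\partial_\theta^2m_2)^T .
\]
Write $\equiv$ for equality modulo linear differential expressions in $y_1,y_2$ with regular coefficients. Then $Xm_1\equiv-(\Delta u/u_r)m_1$ and $Xm_2\equiv0$. The commutator $[\partial_\theta,X]$ is a multiple of $\partial_\theta$. Differentiating in $\theta$, we therefore get $X\mathbf m\equiv M\mathbf m$ for a regular $5\times5$ matrix $M$.

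The same relations eliminate the $r$-derivatives of $m_1,m_2$ from $y_0$. So $y_0\equiv c_0\mathbf m$ for a regular row vector $c_0$. With $c_{j+1}=Xc_j+c_jM$ we obtain
\begin{equation}\label{eq:obs}
X^jy_0\equiv c_j\mathbf m\qquad(0\le j\le4).
\end{equation}
Let $\mathcal D(z)$ be the determinant with rows $c_0,\dots,c_4$. Where it is nonzero, Cramer's rule expresses $m_1,m_2$ as differential expressions in $y_0,y_1,y_2$. This is a left inverse of the transpose of $\cP'(z)$, and we take $\cR(z)$ to be its transpose.

Now let $z=z_0$. Then $X=\partial_r+r^{-2}\partial_\theta$ is differentiation with respect to $r$ along the curves $H_0=\text{const}$. Fix such a curve, and subtract the constant from $H_0$ to get a local function $g$ which vanishes on it. Since $\nabla\cdot\big((ru_0)^{-1}\nabla u_0\big)=0$, the five pairs
\[
(m_1,m_2)=\Big(\frac1{ru_0},0\Big),\quad\Big(\frac g{ru_0},0\Big),\quad(0,1),\quad(0,g),\quad\Big(0,\frac{g^2}2\Big)
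\]
all have $y_1=y_2=0$. On the curve, $1/u_0$ is a constant multiple of $E=e^{-i(r-1/r)}$. Also $\nabla H_0\cdot\nabla H_0=r^{-2}+r^{-4}$. Using \eqref{eq:z0}, we find that the values of $r^4y_0$ on the curve are, up to nonzero constant factors,
\begin{equation}\label{eq:five}
E,\quad(r+r^{-1})E,\quad r^4,\quad\big(2+i(r+r^{-1})\big)Q_0-ir^2,\quad(r+r^{-1})Q_0 .
\end{equation}

These functions are linearly independent. To see this, note that $(Q_0/E)'=ire^{i(r-1/r)}$, whose residue at $r=0$ is
\[
-i\sum_{j\ge0}\frac1{j!\,(j+2)!}\ne0 .
\]
Analytic continuation in $r$ around $0$ thus adds a nonzero multiple of $E$ to $Q_0$, and leaves $E$ unchanged. If $a_1,\dots,a_5$ are the coefficients of a linear relation, it follows that $2a_4+(ia_4+a_5)(r+r^{-1})=0$. Hence $a_4=a_5=0$. Since $E$ is not rational, also $a_1=a_2=a_3=0$.

The functions \eqref{eq:five} are analytic, so their Wronskian has no zero on some compact subinterval $I$ of positive length. This interval does not depend on the curve. By \eqref{eq:obs}, the Wronskian of the five functions $y_0$ equals $\mathcal D(z_0)$ times the determinant of the five vectors $\mathbf m$. Hence $\mathcal D(z_0)$ has no zero on the annulus $I$.
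\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:corr}]
Take $I$ from Lemma \ref{lem:inv}. All constants below are independent of $I'$. Comparing the series term by term, we have, for $\partial=\partial_r$ or $\partial_\theta$,
\begin{equation}\label{eq:cauchy}
\|\partial g\|_{R'}\le C(R-R')^{-2}\|g\|_R\qquad(1\le R'<R\le3).
\end{equation}
Fix $m\ge2$ such that $\mathcal D(z)$ and $\cR(z)$ involve at most $m$ derivatives of $z$, and put $[g]_R=\sum_{|\alpha|\le m}\|\partial^\alpha g\|_R$. At $z=z_0$, every regular expression and $1/\mathcal D$ are analytic on $I$, and so have finite Gevrey norms. By the algebra property and Neumann series, there is $\delta_1>0$ with the following property. If $1\le R\le2$ and $[z-z_0]_R\le\delta_1$, then $\cR(z)$ is defined, and its coefficients are bounded in $\|\cdot\|_R$ by a fixed constant.

Define
\[
z^0=z,\qquad z^{j+1}=z^j-\cR(z^j)\cP(z^j),\qquad R_j=1+2^{-j},\qquad e_j=\|\cP(z^j)\|_{R_j}.
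\]
Write $z^{j+1}-z^j=(\dot u,\dot\gamma,\dot H)$. Since $\cP$ is quadratic,
\begin{equation}\label{eq:quad}
\cP(z^{j+1})=\big(\nabla\dot u\cdot\nabla\dot H,\ \nabla\cdot(\dot\gamma\nabla\dot u)\big).
\end{equation}
By \eqref{eq:cauchy} and \eqref{eq:quad}, there is $C_0\ge1$ such that, as long as $[z^j-z_0]_{R_j}\le\delta_1$,
\[
[z^{j+1}-z^j]_{R_{j+1}}\le C_0^{j+1}e_j,\qquad e_{j+1}\le C_0^{j+1}e_j^2 .
\]
The second inequality gives $C_0^{j+2}e_j\le(C_0^2e_0)^{2^j}$. By \eqref{eq:cauchy} and $\cP(z_0)=0$, we have $e_0+[z-z_0]_2\le C\delta_0$. Choose $\delta_0$ so small that
\[
C_0^2e_0\le\tfrac12,\qquad[z-z_0]_2+2C_0e_0\le\delta_1 .
\]
The increments then have sum at most $2C_0e_0$, and by induction the iteration is defined for all $j$. It converges in $[\,\cdot\,]_1$ to a triple $\tilde z$ with $\cP(\tilde z)=0$ and $\|\tilde z-z\|_1\le2C_0e_0$.

Finally, $\cR(z^j)$ is a differential operator. Together with \eqref{eq:quad}, this gives
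\[
\supp\cP(z^{j+1})\subset\supp(z^{j+1}-z^j)\subset\supp\cP(z^j).
\]
Hence $\supp(\tilde z-z)\subset\supp\cP(z)$.
\end{proof}

\end{document}
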